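\documentclass[oneside,10pt,DIV=14,titlepage=false]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{n/p-harmonic maps into spheres:\\ a short proof of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By a theorem of Da Lio and Schikorra, critical points $u$ of
\[
 \mathcal{E}_{n,p}(v)=\int_{\R^n}\big|(-\Delta)^{\frac{\alpha}{2}}v\big|^p,
 \qquad \alpha=\frac np,
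\]
among maps sending $D\subset\R^n$ into $\Sph^{N-1}$ are H\"older continuous in $D$. We give a short, self-contained proof for all $p\in(1,\infty)$. It uses no decay estimates on balls: we show directly that $(-\Delta)^{\alpha/2}u$ is locally integrable to a power above $p$. A single commutator estimate is needed, and we derive it for all orders at once from a polynomial identity, Young's inequality and interpolation.
\end{abstract}

\tableofcontents

\section{Introduction}

H\'elein \cite{Hel90} proved that weakly harmonic maps from a surface into a sphere are regular. His theorem has been carried over to two scale-invariant energies on $\R^n$,
\[
 \int_{\R^n}|\nabla v|^n \qquad\text{and}\qquad \int_{\R^n}\big|(-\Delta)^{\frac n4}v\big|^2 .
\]
The first is degenerate and was treated by Fuchs \cite{Fuc93} and Strzelecki \cite{Str94}. The second is in general nonlocal and was treated by Da Lio and Rivi\`ere \cite{DLR11} for $n=1$ and by Schikorra \cite{Sch12} for all $n$. In \cite{DLS14}, Da Lio and Schikorra studied a family with both features,
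\begin{equation}\label{eq:energy}
 \mathcal{E}_{n,p}(v)=\int_{\R^n}|\Lambda v|^p,\qquad
 \Lambda:=(-\Delta)^{\frac\alpha2},\quad p\in(1,\infty),\quad \alpha:=\frac np .
\end{equation}
Let $D\subset\R^n$ be open. As in \cite[Section 2]{DLS14}, the admissible maps are those $u:\R^n\to\R^N$ with $u,\Lambda u\in L^p(\R^n)$, in short $u\in H^{\alpha,p}$, and
\begin{equation}\label{eq:sphere}
 |u|=1\quad\text{a.e. in }D .
\end{equation}
Such a map is a critical point if $\frac{d}{dt}\big|_{t=0}\mathcal{E}_{n,p}(u_t)=0$ for every $\psi\in C_0^\infty(D,\R^N)$, where $u_t=(u+t\psi)/|u+t\psi|$ in $D$ and $u_t=u$ elsewhere. The purpose of this note is a new proof of the main result of \cite{DLS14}.

\begin{theorem}[Da Lio, Schikorra]\label{th:main}
For all $n$, $N$ and $p\in(1,\infty)$, every critical point of $\mathcal{E}_{n,p}$ is locally H\"older continuous in $D$.
\end{theorem}

Criticality enters only through the Euler--Lagrange equation used in \cite{DLS14}, whose derivation is recalled in Remark~\ref{rem:EL}:
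\begin{equation}\label{eq:EL}
 \int_{\R^n}|\Lambda u|^{p-2}\Lambda u\wedge\Lambda(\varphi u)=0\qquad\text{for all }\varphi\in C_0^\infty(D).
\end{equation}
Here $x\wedge y=(x^iy^j-x^jy^i)_{i<j}$. Following \cite{DLR11,Sch12,DLS14}, we control the orthogonal part of $\Lambda u$ by \eqref{eq:sphere} and the tangential part by \eqref{eq:EL}. In both cases the relevant quantity is the three-term commutator, that is, the error in the product rule for $\Lambda$. We need the following estimate for it, proved in Appendix~\ref{app:comm}.

\begin{theorem}\label{th:comm}
There are an open interval $J\subset(\max\{1,p/2\},\infty)$ containing $p$ and a bilinear operator $\cH$, both depending only on $n$ and $p$, such that
\begin{equation}\label{eq:leibniz}
 \Lambda(vw)=v\,\Lambda w+w\,\Lambda v+\cH(\Lambda v,\Lambda w)\qquad\text{for all }v,w\in H^{\alpha,p},
\end{equation}
and such that for all $b\le r$ in $J$, with $a\in[p,\infty)$ given by $\frac1a=\frac1p+\frac1r-\frac1b$,
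\begin{equation}\label{eq:Hest}
 \norm{\cH(f,g)}_r\le C\,\norm f_a\,\norm g_b .
\end{equation}
In particular:
\begin{itemize}
 \item[(i)] if $f\in L^p$, then $\cH(f,\cdot)$ has norm at most $C\norm f_p$ on $L^b$, for each $b\in J$;
 \item[(ii)] if $f\in L^1\cap L^\infty$, then $\cH(f,\cdot):L^b\to L^r$ is bounded for all $b\le r$ in $J$.
\end{itemize}
\end{theorem}

To see how this is used, ignore cutoff functions for a moment, and put $f=\Lambda u$ and $G=|f|^{p-2}f$. By \eqref{eq:leibniz}, the equations \eqref{eq:sphere} and \eqref{eq:EL} express $u\cdot f$ as $\cH(f,\cdot)$ applied to $f$, and $G\wedge u$ as the transpose of $\cH(f,\cdot)$ applied to $G$. Split the coefficient $f$ into a bounded function and a function that is small in $L^p$. The first piece improves integrability, by (ii). By (i), the second gives operators $T$ and $S$ which are small at the natural exponents and also slightly above them. Thus, for some $q>p$,
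\[
 |f|\le C\,|Tf|+C\,|SG|^{\frac1{p-1}}+(\text{a function in }L^q).
\]
An elementary absorption argument (Proposition~\ref{pr:lift}) turns this into $f\in L^q$, and Sobolev's embedding gives H\"older continuity.

The proof in \cite{DLS14} aims instead at the decay of $\norm{\Lambda u}_{L^p(B_\rho)}$ as $\rho\to0$. This calls for localized commutator estimates, sums over dyadic annuli, an iteration over scales and a Dirichlet growth theorem. Decay on balls is also the route taken later for the fractional gradient \cite{Sch14}, for general target manifolds \cite{DLS17}, and for Gagliardo energies \cite{Sch15,KNS26}. None of these steps occurs below, and no cases have to be distinguished for $p$ or for $\alpha$.

Several ingredients have a history. Estimates like \eqref{eq:Hest} are known, see \cite{KPV93,DLR11,DLS14,Li19,LS20}, and we claim only a short derivation. For small orders, hypersingular integrals were used for this purpose in \cite[Appendix A]{DLS14} and \cite{DAn19}. We use their classical higher-order version \cite{SKM93}, and sum over scales by a device of Bourgain \cite{Bou85}. Splitting a critical coefficient into a small and a bounded part goes back to Brezis and Kato \cite{BK79}, and Proposition~\ref{pr:lift} is a variant of the regularity lifting of Ma, Chen and Li \cite{MCL11}. That Lagrange's identity can replace \cite[Appendix B]{DLS14} was noted in \cite{Sch14}. For Gagliardo energies, global a priori estimates based on the orthogonal and tangential parts appear in \cite{MS23}.

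\medskip
\noindent\emph{Notation and standard facts.} We write $\norm\cdot_r$ for the norm of $L^r=L^r(\R^n)$, $r'$ for the conjugate exponent, $1_E$ for the indicator function of $E$, and $\cS$ for the Schwartz class. The operator $\Lambda$ has symbol $|\xi|^\alpha$. It maps $\cS$ into $L^1\cap L^\infty$, as \eqref{eq:rep} shows, and acts on $L^r$ by duality. If one argument of $\cH$ is vector-valued, $\cH$ acts on each component; if both are, $\cH(f,g):=\sum_i\cH(f^i,g^i)$. Apart from the inequalities of H\"older and Young, we use three textbook facts \cite[Chapter V and Appendix B]{Ste70}.
\begin{itemize}
 \item \emph{Sobolev embedding.} For $1<r<\infty$, the space $H^{\alpha,r}=\{v\in L^r:\Lambda v\in L^r\}$ is the Bessel potential space, and $\cS$ is dense in it. We have $H^{\alpha,p}\subset L^t$ for $p\le t<\infty$, and $H^{\alpha,q}\subset C^{0,\alpha-n/q}$ if $0<\alpha-\frac nq<1$.
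 \item \emph{Hardy--Littlewood--Sobolev inequality.} For $\varphi\in\cS$ we have $\varphi=\kappa*\Lambda\varphi$, where $\kappa(x)=c_{n,\alpha}|x|^{\alpha-n}$, and $\norm\varphi_m\le C\norm{\Lambda\varphi}_s$ if $1<s<p$ and $\frac1m=\frac1s-\frac1p$.
 \item \emph{Marcinkiewicz interpolation.} Let a sublinear operator be of weak types $(b_0,r_0)$ and $(b_1,r_1)$, where $1\le b_i\le r_i<\infty$, $b_0\ne b_1$ and $r_0\neq r_1$. Then it is bounded from $L^b$ to $L^r$ whenever $(\frac1b,\frac1r)$ lies strictly between the points $(\frac1{b_i},\frac1{r_i})$ on the segment joining them.
\end{itemize}

\section{Proof of Theorem \ref{th:main}}

We prove a slightly stronger statement.

\begin{theorem}\label{th:main2}
There is $q=q(n,p)>p$ such that every $u\in H^{\alpha,p}$ satisfying \eqref{eq:sphere} and \eqref{eq:EL} has $\Lambda u\in L^q_{\mathrm{loc}}(D)$ and $u\in C^{0,\alpha-n/q}_{\mathrm{loc}}(D)$.
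\end{theorem}

For $q>p$ define $s<p$ by $s'=q/(p-1)$. We fix $q$ so close to $p$ that $q,s\in J$ and $\alpha-\frac nq<1$. Let $B=B_\rho(x_0)$ be a ball with $\overline B\subset D$, and let
\[
 \eta(x):=\exp\Big(-\frac1{\rho^2-|x-x_0|^2}\Big)\ \text{ in }B,\qquad \eta:=0\ \text{ elsewhere},\qquad\theta:=\eta^{p-1}.
\]
Both $\eta$ and $\theta$ belong to $C_0^\infty(D)$. Set
\[
 f:=\Lambda u,\qquad G:=|f|^{p-2}f,\qquad F:=\eta f,\qquad \Gamma:=\theta G=|F|^{p-2}F .
\]
Our goal is $F\in L^q$. Cutoff functions do little harm: for $\zeta\in C_0^\infty(\R^n)$ and $v\in H^{\alpha,p}$, Theorem~\ref{th:comm}(ii) and $v\in L^p\cap L^q$ give
\begin{equation}\label{eq:cut}
 \Lambda(\zeta v)=\zeta\Lambda v+R_\zeta v,\qquad
 R_\zeta v:=v\,\Lambda\zeta+\cH(\Lambda\zeta,\Lambda v)\in L^p\cap L^q .
\end{equation}

Let $\eps>0$, to be chosen at the end, and write $f=f_0+f_1$ with $f_0\in L^1\cap L^\infty$ and $\norm{f_1}_p\le\eps$. For $\R^N$-valued $V\in L^p$ and $W\in L^{p'}$ define $TV\in L^p$ and $SW\in L^{p'}$ by
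\[
 TV:=\cH(f_1,V),\qquad
 \int (SW)\,g:=\int W\wedge\cH(f_1,g)\quad\text{for all scalar }g\in L^p .
\]
Apply Theorem~\ref{th:comm}(i) with $b=p,q$ to $T$, and with $b=p,s$ to $S$. By duality, with $C=C(n,N,p)$,
\begin{equation}\label{eq:small}
 \norm{TV}_r\le C\eps\norm V_r,\qquad
 \norm{SW}_{\frac r{p-1}}\le C\eps\norm W_{\frac r{p-1}}\qquad\text{for }r\in\{p,q\}.
\end{equation}

\subsection*{The orthogonal part}

\begin{lemma}\label{la:orth}
$2u\cdot F+TF\in L^q(B)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cut}, $\Lambda(\eta u)=F+R$ with $R=R_\eta u\in L^p\cap L^q$. By \eqref{eq:sphere}, $u\cdot(\eta u)=\eta$ a.e.\ in $\R^n$. So \eqref{eq:leibniz} yields $\Lambda\eta=u\cdot(F+R)+u\cdot F+\cH(f,F+R)$, that is,
\[
 2u\cdot F+TF=\Lambda\eta-u\cdot R-\cH(f,R)-\cH(f_0,F).
\]
The first two terms on the right lie in $L^q(B)$, because $|u|=1$ in $B$. The last two lie in $L^q$ by parts (i) and (ii) of Theorem~\ref{th:comm}, respectively.
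\end{proof}

\subsection*{The tangential part}

\begin{lemma}\label{la:tang}
$Y:=\Gamma\wedge u+S\Gamma\in L^{s'}$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cS$, $g:=\Lambda\varphi$ and $z:=\varphi u$. By \eqref{eq:leibniz},
\begin{equation}\label{eq:Lz}
 \Lambda z=ug+\varphi f+\cH(f,g),
\end{equation}
and in particular $z\in H^{\alpha,p}$. Testing \eqref{eq:EL} with $\theta\varphi$ and using \eqref{eq:cut}, we get
$\int\Gamma\wedge\Lambda z=-\int G\wedge R_\theta z$. Now insert \eqref{eq:Lz}. The middle term drops out, since $\Gamma\wedge f=0$, and there remains
\begin{equation}\label{eq:Y}
 \int Yg=-\int\Gamma\wedge\cH(f_0,g)-\int G\wedge R_\theta z .
\end{equation}
We claim that, with constants independent of $\varphi$,
\begin{equation}\label{eq:claim}
 \norm{\cH(f_0,g)}_p+\norm{R_\theta z}_p\le C\norm g_s .
\end{equation}
For the first term this is Theorem~\ref{th:comm}(ii). For the second, fix $b\in J$ with $b<s$, and let $\frac1m=\frac1s-\frac1p$, so that $\norm\varphi_m\le C\norm g_s$. Since $\frac p2<b<s<p$, the numbers $\frac1p-\frac1m$ and $\frac1b-\frac1s$ lie in $(0,\frac1p)$. As $u\in L^t$ for all $t\in[p,\infty)$, H\"older's inequality and Theorem~\ref{th:comm}(i) give
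\[
 \norm z_p+\norm{ug}_b+\norm{\varphi f}_s+\norm{\cH(f,g)}_s\le C\norm g_s .
\]
Thus $z\Lambda\theta$ is controlled in $L^p$, and each term of \eqref{eq:Lz} is controlled in $L^b$ or in $L^s$. By Theorem~\ref{th:comm}(ii), $\cH(\Lambda\theta,\cdot)$ maps both spaces boundedly into $L^p$. This proves \eqref{eq:claim}.

Since $\Gamma,G\in L^{p'}$, we conclude that $|\int Y\Lambda\varphi|\le C\norm{\Lambda\varphi}_s$ for all $\varphi\in\cS$. By the Hahn--Banach theorem there is $\tilde Y\in L^{s'}$ with $\int(Y-\tilde Y)\Lambda\varphi=0$ for all $\varphi\in\cS$. The Fourier transform of $Y-\tilde Y$ is then supported at the origin. So $Y-\tilde Y$ is a polynomial in $L^{p'}+L^{s'}$, and hence zero.
\end{proof}

\subsection*{Combining the two parts}

\begin{proof}[Proof of Theorem \ref{th:main2}]
In $B$ we have Lagrange's identity $|F|^2=(u\cdot F)^2+|F\wedge u|^2$. Hence at almost every point either $|F|\le2|u\cdot F|$, or $|F|\le2|F\wedge u|$ and so $|F|^{p-1}\le2|\Gamma\wedge u|$. Outside $B$, $F$ vanishes. Since $(p-1)s'=q$, Lemmas~\ref{la:orth} and~\ref{la:tang} provide a nonnegative $K\in L^q$ with
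\[
 |F|\le C_p\Big(|TF|+|S\Gamma|^{\frac1{p-1}}\Big)+K\qquad\text{a.e. in }\R^n .
\]
For any measurable set $E$, the splitting $F=F1_E+F1_{E^c}$ induces the splitting $\Gamma=\Gamma1_E+\Gamma1_{E^c}$. As $T$ and $S$ are linear, it follows that
\[
 |F|\le\Phi(F1_E)+\Phi(F1_{E^c})+K,\qquad
 \Phi(V):=C_p'\Big(|TV|+\big|S(|V|^{p-2}V)\big|^{\frac1{p-1}}\Big),
\]
with $C_p'$ depending only on $p$. By \eqref{eq:small} we can choose $\eps$ so small that $\norm{\Phi(V)}_r\le\frac14\norm V_r$ for $r\in\{p,q\}$. Proposition~\ref{pr:lift} now gives $F\in L^q$.

By \eqref{eq:cut}, $\Lambda(\eta u)=F+R_\eta u\in L^q$, so $\eta u\in H^{\alpha,q}\subset C^{0,\alpha-n/q}$. Since $\eta$ is smooth and positive in $B$, and $B$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}\label{rem:EL}
For completeness, here is why a critical point satisfies \eqref{eq:EL}. By Theorem~\ref{th:comm}, multiplication is continuous in $\mathcal A:=H^{\alpha,p}\cap L^\infty$. Let $\zeta\in C_0^\infty(D)$, so that $\bar u:=\zeta u\in\mathcal A$, and let $\psi$ be supported in $\{\zeta=1\}$. Then
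\[
 u_t-u=t\psi+(\bar u+t\psi)\Big[\big(1+2t\,\bar u\cdot\psi+t^2|\psi|^2\big)^{-1/2}-1\Big]
\]
is a power series in $t$, convergent in $\mathcal A$ for small $t$, with linear coefficient $P\psi:=\psi-(\bar u\cdot\psi)\bar u$. Criticality thus means $\int G\cdot\Lambda P\psi=0$. Given $\varphi\in C_0^\infty(D)$, take $\zeta=1$ on its support and $\psi_k=\varphi\,\omega\bar u_k$, where $\omega$ is a constant antisymmetric matrix and the $\bar u_k$ are mollifications of $\bar u$. Then $P\psi_k$ is bounded in $\mathcal A$ and tends to $\varphi\,\omega u$ in $L^p$, hence weakly in $H^{\alpha,p}$. So $\int G\cdot\Lambda(\varphi\,\omega u)=0$ for all such $\omega$, which is \eqref{eq:EL}.
\end{remark}

\appendix

\section{Finite Differences: Proof of Theorem \ref{th:comm}}\label{app:comm}

\subsection{A formula for the commutator}

Let $\delta_hv(x):=v(x+h)-v(x)$. For $v\in\cS$ and a constant $c=c(n,\alpha)\neq0$,
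\begin{equation}\label{eq:rep}
 \Lambda v(x)=c\int_{\R^n}(\delta_h^{2n}v)(x-nh)\,\frac{dh}{|h|^{n+\alpha}} .
\end{equation}
Indeed, $\norm{\delta_h^{2n}v}_r\le C_v\min\{1,|h|^{2n}\}$ for $1\le r\le\infty$, and $0<\alpha<2n$, so the integral converges in $L^1\cap L^\infty$. Its symbol is $(-4)^n\int\sin^{2n}(h\cdot\xi/2)\,|h|^{-n-\alpha}dh$, a nonzero multiple of $|\xi|^\alpha$.

The polynomial on the left of the next identity vanishes for $X=1$ and for $Y=1$, and it vanishes to order at least $2n$ at $(1,1)$. Expanding it around that point, we get
\[
 (XY-1)^{2n}-Y^n(X-1)^{2n}-X^n(Y-1)^{2n}=\sum_{j,l}c_{jl}\,(X-1)^j(Y-1)^l,
\]
where the sum is finite and contains only indices with
\begin{equation}\label{eq:jl}
 j\ge1,\qquad l\ge1,\qquad j+l\ge2n>\alpha .
\end{equation}
For $v,w\in\cS$, replace each monomial $X^\mu Y^\nu$ by $v(y+\mu h)\,w(y+\nu h)$, where $y=x-nh$. The identity becomes
\[
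 \delta_h^{2n}(vw)(y)-w(x)\,\delta_h^{2n}v(y)-v(x)\,\delta_h^{2n}w(y)=\sum_{j,l}c_{jl}\,\delta_h^jv(y)\,\delta_h^lw(y).
\]
Integrate this against $c\,|h|^{-n-\alpha}dh$, and use \eqref{eq:rep} and $\delta_h^jv=(\delta_h^j\kappa)*\Lambda v$. We obtain \eqref{eq:leibniz} for $v,w\in\cS$, with
\begin{equation}\label{eq:Hdef}
 \cH(f,g):=\int_{\R^n}\cH_h(f,g)\,\frac{dh}{|h|^n},\qquad
 \cH_h(f,g):=\frac c{|h|^{\alpha}}\sum_{j,l}c_{jl}\,\Big[(\delta_h^j\kappa*f)\,(\delta_h^l\kappa*g)\Big](\,\cdot-nh).
\end{equation}

\subsection{The estimate at one scale}

\begin{lemma}\label{la:scale}
There is an open interval $J_0\subset(1,\infty)$ containing $p$ such that for all $a,b,r\in J_0$ and $h\ne0$,
\[
 \norm{\cH_h(f,g)}_r\le C\,|h|^{n(\frac1p+\frac1r-\frac1a-\frac1b)}\,\norm f_a\,\norm g_b .
\]
\end{lemma}

\begin{proof}
For $|h|=1$, the function $\delta_h^j\kappa$ has finitely many singularities of order $n-\alpha$ and is $O(|x|^{\alpha-n-j})$ at infinity. If $0<\sigma<\min\{j,\alpha\}$, it therefore belongs to $L^t$ with $t=n/(n-\alpha+\sigma)>1$. By rotation and scaling, $\norm{\delta_h^j\kappa}_t=C|h|^\sigma$ for all $h\neq0$. Young's inequality gives
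\begin{equation}\label{eq:young}
 \norm{\delta_h^j\kappa*f}_m\le C|h|^\sigma\norm f_a\qquad\text{whenever}\quad
 \sigma=\alpha+\frac nm-\frac na\in\big(0,\min\{j,\alpha\}\big).
\end{equation}
Estimate each product in \eqref{eq:Hdef} by H\"older's inequality with the exponents $m_1=r(j+l)/j$ and $m_2=r(j+l)/l$. The corresponding values of $\sigma$ are
\[
 \sigma_1=\alpha+\frac n{m_1}-\frac na,\qquad \sigma_2=\alpha+\frac n{m_2}-\frac nb .
\]
For $a=b=r=p$ they equal $\alpha j/(j+l)$ and $\alpha l/(j+l)$. By \eqref{eq:jl}, these lie in $(0,\min\{j,\alpha\})$ and $(0,\min\{l,\alpha\})$, respectively. By continuity the same holds for all $a,b,r$ near $p$. So \eqref{eq:young} applies to both factors, and the total power of $|h|$ is $\sigma_1+\sigma_2-\alpha$, as claimed.
\end{proof}

\subsection{Summation over scales}

\begin{proof}[Proof of Theorem \ref{th:comm}]
Take an open interval $J\subset J_0\cap(p/2,\infty)$ containing $p$, so short that $b,r\in J$ and $\frac1a=\frac1p+\frac1r-\frac1b$ imply $a\in J_0$. Let $a,b,r$ be as in the theorem, $\norm f_a=\norm g_b=1$, and
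\[
 Mg:=\int_{\R^n}|\cH_h(f,g)|\,\frac{dh}{|h|^n}.
\]
Pick $r_0<r<r_1$ in $J_0$. For $\rho>0$, write $Mg=M_0+M_1$, where $M_0$ comes from $|h|<\rho$ and $M_1$ from $|h|\ge\rho$. Lemma~\ref{la:scale} gives $\norm{\cH_h(f,g)}_{r_i}\le C|h|^{n/r_i-n/r}$, so by Minkowski's inequality
\[
 \norm{M_i}_{r_i}\le C\rho^{\frac n{r_i}-\frac nr},\qquad i=0,1 .
\]
Given $\lambda>0$, choose $\rho=\lambda^{-r/n}$. Chebyshev's inequality yields
\[
 |\{Mg>2\lambda\}|\le C\sum_{i=0,1}\lambda^{-r_i}\rho^{\,n-\frac{nr_i}r}=2C\lambda^{-r}.
\]
Thus the sublinear operator $M$ is of weak type $(b,r)$. For fixed $a$ and $f$, this holds for all $b,r\in J$ with $\frac1b-\frac1r=\frac1p-\frac1a$, and the points $(\frac1b,\frac1r)$ in question form an open segment. By Marcinkiewicz interpolation, $M$ is of strong type at each of them. Hence the integral in \eqref{eq:Hdef} converges absolutely a.e., and \eqref{eq:Hest} holds.

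Finally, approximate $v,w\in H^{\alpha,p}$ by Schwartz functions. The approximations converge in $L^t$ for all $t\in[p,\infty)$, and $\cH:L^p\times L^p\to L^p$ is continuous. So every term of \eqref{eq:leibniz} converges in the sense of distributions, and \eqref{eq:leibniz} holds for $v$ and $w$.
\end{proof}

\section{Lifting of Integrability}

The following fact concluded the proof of Theorem~\ref{th:main2}. It requires neither linearity nor continuity of $\Phi$.

\begin{proposition}\label{pr:lift}
Let $1\le p<q<\infty$, $F\in L^p$ and $0\le K\in L^q$. Let $\Phi$ assign to each $V\in L^p$ a measurable function $\Phi(V)\ge0$ with $\norm{\Phi(V)}_r\le\frac14\norm V_r$ for $r\in\{p,q\}$. Assume that for every measurable set $E$,
\[
 |F|\le\Phi(F1_E)+\Phi(F1_{E^c})+K\qquad\text{a.e.}
\]
Then $\norm F_q\le4\norm K_q$.
\end{proposition}

\begin{proof}
Put $E_0:=\R^n$ and $E_{k+1}:=\{|F|\le2\Phi(F1_{E_k})\}$. Outside $E_{k+1}$ we have $\Phi(F1_{E_k})<\frac12|F|$, and therefore $|F|\le2\Phi(F1_{E_k^c})+2K$. Hence
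\[
 \norm{F1_{E_{k+1}}}_p\le\tfrac12\norm{F1_{E_k}}_p,\qquad
 \norm{F1_{E_{k+1}^c}}_q\le\tfrac12\norm{F1_{E_k^c}}_q+2\norm K_q .
\]
The first inequality shows that $F1_{E_k^c}\to F$ in $L^p$. Since $E_0^c$ is empty, the second shows that $\norm{F1_{E_k^c}}_q\le4\norm K_q$ for all $k$. Apply Fatou's lemma along a subsequence converging a.e.
\end{proof}

\end{document}
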